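\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newenvironment{subproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\renewcommand{\phi}{\varphi}
\newcommand{\lan}{\mathcal{L}}
\newcommand{\MI}{\mathbf{MI}}
\newcommand{\IK}{\mathbf{IK}}
\newcommand{\iK}{\mathbf{iK}}
\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\fs}{\mathsf{fs}}
\newcommand{\Ax}{\operatorname{Ax}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\V}[1]{\textup{(V$_{\mathsf{#1}}$)}}

\begin{document}

\title{Diamond-free fragments of intuitionistic modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
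  We axiomatise the diamond-free fragment of the intuitionistic modal logic
  $\IK$ and prove that it has no axiomatisation in finitely many proposition
  letters. It does have a finite Hilbert calculus if one admissible schematic
  rule is added to modus ponens and necessitation.

  More generally, for each of the fifteen logics of the intuitionistic modal
  cube we axiomatise the $(\top,\wedge,\to,\Box)$-fragment and its extensions
  with $\bot$, with $\vee$, and with both. Exactly ten of these sixty fragments
  are not finitely axiomatisable.
\end{abstract}

\maketitle

\section{Introduction}

  Axioms for one connective can have consequences in which that connective does
  not occur. To compare two logics on a common sublanguage, one therefore needs
  an intrinsic description of what each of them proves in it.

  For intuitionistic modal logics, de Groot and Pattinson \cite{GP22} gave such
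  a description for the connectives $\top$, $\wedge$, $\to$ and $\Box$. They
  proved that several well-known systems, among them the logic $\IK$ of Fischer
  Servi \cite{Fis84} and Plotkin and Stirling \cite{PS86}, are conservative over
  $\MI_\Box$, the meet-implication logic of a normal box. In this language the
  diamond of $\IK$ leaves no trace. The same is not true in the full diamond-free
  language: Grefe's formula
  \begin{equation}\label{eq:grefe}
    (\neg\Box\bot \to \Box\bot) \to \Box\bot
  \end{equation}
  belongs to $\IK$, but not to the intuitionistic logic $\iK$ of a normal box
  \cite{Gre99,DM23}. This raises the problem of axiomatising the diamond-free
  fragment of $\IK$, and of deciding whether finitely many axioms suffice.

  We solve this problem. Adding only $\vee$ to the language of $\MI_\Box$
  requires no new modal axiom, and adding only $\bot$ requires the single axiom
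  \begin{equation}\tag{$\ax{g}$}
    (\neg\Box\neg p \to \Box q) \to \Box(p \to q).
  \end{equation}
  With both connectives we obtain an explicit infinite list of axioms, and we
  show that no set of axioms in finitely many proposition letters can replace it.

  The method applies to the whole intuitionistic modal cube, that is, to the
  extensions of $\IK$ with the axioms $\ax{D}$, $\ax{T}$, $\ax{B}$, $\ax{4}$ and
  $\ax{5}$. We axiomatise all four fragments of all fifteen logics
  (Theorem~\ref{thm:ax}) and determine which of them are finitely axiomatisable
  (Theorem~\ref{thm:dichotomy}). The theorem on $\IK$ in \cite{GP22} is the
  smallest of these sixty cases.

  As usual, finite axiomatisability refers here to the rules of modus ponens,
  necessitation and substitution. One may also ask for a finite Hilbert calculus
  with arbitrary schematic rules, as in the definition used in \cite{Sat26}.
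  For $\IK$ we settle this version too, and the answer is the opposite one:
  $\ax{g}$ and one additional rule suffice (Theorem~\ref{thm:rule}).

\subsection*{Structure of the paper}
  Section~\ref{sec:prelim} fixes the logics and their semantics. In
  Section~\ref{sec:virtual} we show how to build a frame for $\IK$ from an
  algebra that has no diamond, but in which the upper bounds of the missing
  diamonds are prescribed. This yields the axiomatisations in
  Section~\ref{sec:ax}. Section~\ref{sec:nfa} contains the negative results, and
  Section~\ref{sec:rule} the finite calculus.

\subsection*{Related work}
  The failure of conservativity of $\IK$ over $\iK$ was found by Grefe
  \cite{Gre99} and rediscovered by Das and Marin \cite{DM23}. De Groot, Shillito
  and Clouston \cite{GSC25} determined which combinations of the axioms of $\IK$
  are conservative over $\iK$. They asked whether the axiom
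  $\Diamond(p\vee q)\to\Diamond p\vee\Diamond q$ affects the diamond-free
  fragment of $\IK$ \cite[Open question VII.4]{GSC25}, a question repeated in
  \cite{Sat26}. We answer it in Corollary~\ref{cor:question}. Finite
  axiomatisability of the fragment is mentioned as an unresolved problem in
  \cite{GSC26}. We know Grefe's thesis only through later accounts, and cannot
  exclude that the negative answer was anticipated in unpublished work.

  The diamond-free fragment of $\mathbf{IS5}$ goes back to work of Bull and Ono
  \cite{Bul66,Ono77}, and we claim no novelty for that case. Our treatment of
  $\ax{B}$ is close in spirit to Pacheco's theorem that the constructive and
  intuitionistic versions of $\mathbf{KB}$ coincide \cite{Pac24}. Filter-valued
  modal operators were studied over Boolean algebras by Celani \cite{Cel01}, and
  the frame in Section~\ref{sec:virtual} adapts the canonical model of $\IK$
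  \cite{Fis84,Sim94}. Section~\ref{sec:nfa} follows the strategy used for
  Medvedev's logic in \cite{MSS79}: one finds a frame that refutes the logic but
  cannot be told from a frame for the logic using few proposition letters.

\section{Logics, algebras and frames}\label{sec:prelim}

\subsection*{Diamond-free logics}
  Throughout, $\Sigma$ is a subset of $\{\bot,\vee\}$, and $\lan_\Sigma$ is the
  language generated from the proposition letters by $\top,\wedge,\to,\Box$ and
  the connectives in $\Sigma$. We let $\wedge$ and $\vee$ bind more tightly than
  $\to$, and write $\neg\phi$ for $\phi\to\bot$.

  A \emph{$\Sigma$-logic} is a subset of $\lan_\Sigma$ that contains the usual
  intuitionistic axioms for its connectives and
  $\Box(p\to q)\to(\Box p\to\Box q)$, and is closed under modus ponens,
  necessitation and substitution. The least one containing a set $\Gamma$ is
  denoted by $\MI_\Sigma\oplus\Gamma$, and is said to be \emph{axiomatised} by
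  $\Gamma$. The least $\Sigma$-logic is $\MI_\Box$ if $\Sigma=\emptyset$, and
  $\iK$ if $\Sigma=\{\bot,\vee\}$.

\subsection*{Algebras}
  A \emph{$\Sigma$-algebra} is an implicative meet-semilattice $A$ with top,
  with an operation $\Box$ that preserves finite meets, which has a least element
  if $\bot\in\Sigma$ and binary joins if $\vee\in\Sigma$. Meets distribute over
  joins by residuation. A formula is \emph{valid} in $A$ if it always evaluates
  to $\top$. The Lindenbaum-Tarski algebra of a $\Sigma$-logic is a
  $\Sigma$-algebra that validates precisely that logic.

\subsection*{The intuitionistic modal cube}
  The logic $\IK$ extends $\iK$ with a connective $\Diamond$ and the axioms
  \begin{align*}
    (\ax{K}_\Diamond)\;\;& \Box(p\to q)\to(\Diamond p\to\Diamond q), &
    (\ax{N})\;\;& \Diamond\bot\to\bot,\\
    (\ax{FS})\;\;& (\Diamond p\to\Box q)\to\Box(p\to q), &
    (\ax{C})\;\;& \Diamond(p\vee q)\to\Diamond p\vee\Diamond q.
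  \end{align*}
  We write $\IK\X$ for its extension with a set $\X$ of axioms from the list
  \begin{align*}
    (\ax{D})\;\;& \Diamond\top, \\
    (\ax{T})\;\;& (\Box p\to p)\wedge(p\to\Diamond p), &
    (\ax{B})\;\;& (\Diamond\Box p\to p)\wedge(p\to\Box\Diamond p),\\
    (\ax{4})\;\;& (\Box p\to\Box\Box p)\wedge(\Diamond\Diamond p\to\Diamond p), &
    (\ax{5})\;\;& (\Diamond\Box p\to\Box p)\wedge(\Diamond p\to\Box\Diamond p).
  \end{align*}
  The fifteen logics of the cube \cite{Sim94} are given by the following sets
  $\X$, which we divide into four groups:
  \begin{center}
  \begin{tabular}{ll@{\qquad}ll}
    I: & $\emptyset$, $\ax{D}$, $\ax{T}$, $\ax{4}$, $\ax{D4}$, $\ax{T4}$; &
    II: & $\ax{5}$, $\ax{D5}$;\\
    III: & $\ax{45}$, $\ax{D45}$; &
    IV: & $\ax{B}$, $\ax{DB}$, $\ax{TB}$, $\ax{B4}$, $\ax{TB4}$.
  \end{tabular}
  \end{center}
  From now on $\X$ is one of these sets. The logics for $\ax{T4}$ and $\ax{TB4}$
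  are known as $\mathbf{IS4}$ and $\mathbf{IS5}$. Since $\ax{T}$ implies
  $\ax{D}$, every logic in group~I is contained in $\mathbf{IS4}$.

  Many of our axioms arise from $\ax{FS}$ by replacing a diamond with a
  diamond-free formula. We abbreviate
  \[
    \fs(\phi,\delta;\psi) := (\delta\to\Box\psi)\to\Box(\phi\to\psi),
    \qquad \fs(\phi,\delta) := \fs(\phi,\delta;q),
  \]
  where in the second case the letter $q$ does not occur in $\phi$ or $\delta$.
  Thus $\ax{g}$ is $\fs(p,\neg\Box\neg p)$. It is immediate from $\ax{FS}$ that
  \begin{equation}\label{eq:fs}
    \IK\vdash(\Diamond\phi\to\delta)\to\fs(\phi,\delta;\psi).
  \end{equation}

\subsection*{Frames}
  A \emph{frame} $(W,\leq,R)$ is a poset with a binary relation. Proposition
  letters are interpreted as upsets, the intuitionistic connectives as usual, and
  \[
    x\Vdash\Box\phi \quad\text{iff}\quad
    y\Vdash\phi \text{ whenever } x\leq x'Ry .
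  \]
  The upsets of any frame form a $\Sigma$-algebra $\Up(W)$, so the
  $\lan_\Sigma$-formulae valid on a frame form a $\Sigma$-logic. An
  \emph{$\IK$-frame} is a frame satisfying:
  \begin{enumerate}
    \item[(F$_1$)] if $xRy$ and $x\leq x'$, then $x'Ry'$ for some $y'\geq y$;
    \item[(F$_2$)] if $xRy$ and $y\leq y'$, then $x'Ry'$ for some $x'\geq x$.
  \end{enumerate}
  In such frames $x\Vdash\Diamond\phi$ iff $y\Vdash\phi$ for some $y$ with $xRy$.
  An \emph{$\IK$-model} is an $\IK$-frame with a valuation. An \emph{$\X$-frame}
  is an $\IK$-frame in which $R$ is serial, reflexive, symmetric, transitive or
  Euclidean whenever $\ax{D}$, $\ax{T}$, $\ax{B}$, $\ax{4}$ or $\ax{5}$,
  respectively, is in $\X$. We use the following known result.

\begin{thm}[\cite{Fis84,PS86,Sim94}]\label{thm:known}
  Every theorem of $\IK\X$ is valid on all $\X$-frames. Every formula valid on
  all $\IK$-frames is a theorem of $\IK$.
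\end{thm}

\section{Virtual diamonds}\label{sec:virtual}

  Fix a $\Sigma$-algebra $A$. We want to embed $A$ into the upsets of an
  $\X$-frame. The diamond of an element $a$ need not lie in $A$, so we specify
  instead the filter of elements of $A$ that should lie above it. In view of
  \eqref{eq:fs}, these must be taken from
  \[
    N(a) := \{ d\in A \mid d\to\Box b \leq \Box(a\to b) \text{ for all } b\in A\}.
  \]

\begin{lem}\label{lem:N}
  Each $N(a)$ is a filter, and $a\leq a'$ implies $N(a')\subseteq N(a)$.
\end{lem}
\begin{proof}
  The set $N(a)$ is up-closed, and contains $\top$ because $b\leq a\to b$.
  If $d,d'\in N(a)$ then
  \[
    d\wedge d'\to\Box b = d\to(d'\to\Box b) \leq d\to\Box(a\to b)
      \leq \Box(a\to(a\to b)) = \Box(a\to b).
  \]
  The last statement holds because $a'\to b\leq a\to b$.
\end{proof}

\begin{defi}
  A \emph{virtual diamond} on $A$ assigns to each $a\in A$ a filter $\nabla a$
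  such that, for all $a,b,d\in A$:
  \begin{enumerate}
    \item[\V{K}] if $d\in\nabla b$, then $(\Box(a\to b)\to d)\in\nabla a$;
    \item[\V{FS}] $\nabla a\subseteq N(a)$;
    \item[\V{N}] $\bot\in\nabla\bot$, provided $\bot\in\Sigma$;
    \item[\V{C}] $\nabla a\cap\nabla b\subseteq\nabla(a\vee b)$, provided $\vee\in\Sigma$.
  \end{enumerate}
  It is a \emph{virtual $\X$-diamond} if it also satisfies those of the following
  conditions whose label is in $\X$:
  \begin{enumerate}
    \item[\V{D}] $\nabla\top=\{\top\}$;
    \item[\V{T}] $\Box a\leq a$, and $d\in\nabla a$ implies $a\leq d$;
    \item[\V{B}] $a\in\nabla\Box a$, and $d\in\nabla a$ implies $a\leq\Box d$;
    \item[\V{4}] $\Box a\leq\Box\Box a$, and $d\in\nabla a$ implies
          $d\in\nabla c$ for some $c\in\nabla a$;
    \item[\V{5}] $\Box a\in\nabla\Box a$, and $d\in\nabla a$ implies $\Box d\in\nabla a$.
  \end{enumerate}
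\end{defi}

  By \V{K}, $a\leq b$ implies $\nabla b\subseteq\nabla a$.

  Call a downset of $A$ a \emph{$\Sigma$-ideal} if it contains $\bot$ in case
  $\bot\in\Sigma$, and is closed under binary joins in case $\vee\in\Sigma$.
  A \emph{point} is a filter whose complement is a $\Sigma$-ideal. For
  $\Sigma=\emptyset$ every filter is a point, as in \cite{GP22}, and for
  $\Sigma=\{\bot,\vee\}$ the points are the prime filters.

\begin{lem}\label{lem:sep}
  A filter that is disjoint from a $\Sigma$-ideal $U$ extends to a point that is
  disjoint from $U$.
\end{lem}
\begin{proof}
  By Zorn's lemma it extends to a filter $x$ that is maximal among those disjoint
  from $U$. If $\bot\in\Sigma$ then $\bot\notin x$. If $\vee\in\Sigma$ and
  $a,b\notin x$, then by maximality there is $c\in x$ with
  $c\wedge a, c\wedge b\in U$. Hence $c\wedge(a\vee b)\in U$, so
  $a\vee b\notin x$.
\end{proof}

\begin{thm}\label{thm:rep}
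  If $A$ has a virtual $\X$-diamond, then $A$ embeds into $\Up(W)$ for some
  $\X$-frame $(W,\leq,R)$.
\end{thm}
\begin{proof}
  Let $W$ be the set of points, ordered by inclusion. For $x\in W$ put
  \[
    \Box^{-1}x=\{a \mid \Box a\in x\}, \qquad U_x=\{a\mid\nabla a\not\subseteq x\}.
  \]
  The first set is a filter. The second is a $\Sigma$-ideal. Indeed, it is a
  downset, and it contains $\bot$ by \V{N} if $\bot\in\Sigma$. If
  $\vee\in\Sigma$, $d\in\nabla a\setminus x$ and $d'\in\nabla b\setminus x$, then
  $d\vee d'\in\nabla(a\vee b)\setminus x$ by \V{C}. Define
  \[
    xRy \quad\text{iff}\quad \Box^{-1}x\subseteq y \text{ and }
    \nabla a\subseteq x \text{ for all } a\in y.
  \]
  The second condition says that $y$ is disjoint from $U_x$.

\begin{clm}\label{clm:lift}
  If $x,y\in W$ and $\Box^{-1}x\subseteq y$, then $x'Ry$ for some point
  $x'\supseteq x$.
\end{clm}
\begin{subproof}
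  The set $G=\bigcup_{a\in y}\nabla a$ is a directed union of filters, hence a
  filter. The set $U=\{c\mid c\leq\Box b\text{ for some }b\notin y\}$ is a
  $\Sigma$-ideal, because the complement of $y$ is one and $\Box$ is monotone.
  Suppose that the filter generated by $x\cup G$ meets $U$. Then
  $c\wedge d\leq\Box b$ for some $c\in x$, $a\in y$, $d\in\nabla a$ and
  $b\notin y$. By \V{FS} we have $c\leq d\to\Box b\leq\Box(a\to b)$. So
  $a\to b\in y$ and $b\in y$, a contradiction. Lemma~\ref{lem:sep} now gives a
  point $x'\supseteq x\cup G$ disjoint from $U$, and this means $x'Ry$.
\end{subproof}

\begin{clm}
  The triple $(W,\subseteq,R)$ is an $\X$-frame.
\end{clm}
\begin{subproof}
  Claim~\ref{clm:lift} implies (F$_2$). For (F$_1$), let $xRy$ and
  $x\subseteq x'$. By Lemma~\ref{lem:sep} it suffices to show that the filter
  generated by $y\cup\Box^{-1}x'$ is disjoint from $U_{x'}$. So let
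  $a\wedge c\leq b$ with $a\in y$ and $\Box c\in x'$, and let $d\in\nabla b$.
  Then $\Box(a\to b)\in x'$, and by \V{K} the element $\Box(a\to b)\to d$ lies
  in $\nabla a\subseteq x\subseteq x'$. Therefore $d\in x'$, which shows that
  $b\notin U_{x'}$.

  Assume \V{D}. If $\Box b\in x$ and $d\in\nabla b$, then
  $(\Box b\to d)\in\nabla\top=\{\top\}$ by \V{K}, so $d\in x$. Thus $\Box^{-1}x$
  is disjoint from $U_x$, and $x$ has an $R$-successor by Lemma~\ref{lem:sep}.
  Condition \V{T} immediately gives $xRx$.

  Assume \V{B} and $xRy$. If $\Box a\in y$ then $a\in\nabla\Box a\subseteq x$.
  If $a\in x$ and $d\in\nabla a$ then $\Box d\in x$, so $d\in y$. Hence $yRx$.

  Assume \V{4} and $xRyRz$. If $\Box a\in x$ then $\Box\Box a\in x$, so $a\in z$.
  If $a\in z$ and $d\in\nabla a$, choose $c\in\nabla a$ with $d\in\nabla c$. Then
  $c\in y$ and so $d\in x$. Hence $xRz$.

  Assume \V{5}, $xRy$ and $xRz$. If $\Box a\in y$ then
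  $\Box a\in\nabla\Box a\subseteq x$, so $a\in z$. If $a\in z$ and $d\in\nabla a$
  then $\Box d\in\nabla a\subseteq x$, so $d\in y$. Hence $yRz$.
\end{subproof}

  Consider the map $a\mapsto\{x\in W\mid a\in x\}$. It preserves $\top$, $\wedge$
  and the connectives in $\Sigma$ by the definition of a point. Principal
  downsets are $\Sigma$-ideals, so it is injective by Lemma~\ref{lem:sep}. If
  $a\to b\notin x$, the same lemma gives a point containing $x\cup\{a\}$ but not
  $b$, so the map preserves $\to$. Finally, $\Box a\in x\subseteq x'Ry$ implies
  $a\in y$. If $\Box a\notin x$, there is a point $y\supseteq\Box^{-1}x$ with
  $a\notin y$, and Claim~\ref{clm:lift} gives $x'$ with $x\subseteq x'Ry$. So the
  map preserves $\Box$.
\end{proof}

\section{Axiomatising the fragments}\label{sec:ax}

  For groups I and II we first collect diamond-free consequences of $\Diamond p$.

\begin{defi}
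  Let $\Delta$ be the least set of formulae $\delta(p)$, with a distinguished
  letter $p$ and taken up to renaming of the other letters, such that:
  \begin{enumerate}
    \item if $\bot\in\Sigma$, then $\Box(p\to\bot)\to\bot$ is in $\Delta$;
    \item if $\ax{5}\in\X$, then $\Box(p\to\Box r)\to\Box r$ is in $\Delta$;
    \item if $\vee\in\Sigma$ and $\delta_0,\delta_1\in\Delta$, then
          $\Box(p\to r_0\vee r_1)\to\delta_0(r_0)\vee\delta_1(r_1)$ is in $\Delta$.
  \end{enumerate}
  In the last item the letters are renamed so that $\delta_0(r_0)$ and
  $\delta_1(r_1)$ have no letter in common and do not contain $p$.
\end{defi}

\begin{defi}\label{def:Ax}
  The set $\Ax_\Sigma(\X)$ consists of $\Box p\to p$ if $\ax{T}\in\X$, of
  $\Box p\to\Box\Box p$ if $\ax{4}\in\X$, and of the following formulae.
  \begin{itemize}
    \item \emph{Groups I and II.} For every $\delta\in\Delta$: the formula
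          $\fs(p,\delta)$, together with $\delta(\top)$ if $\ax{D}\in\X$, and
          $\Box(p\to\Box\delta)$ if $\ax{5}\in\X$.
    \item \emph{Group III.} The formula $\fs(\Box p,\Box p)$. Moreover, for each
          $\theta\in\{\bot,\ \Box r_0\vee\Box r_1\}$ that lies in $\lan_\Sigma$,
          the formula $\Box\theta\to\theta$ if $\ax{D}\in\X$, and
          $\fs(\top,\Box\theta\to\theta)$ otherwise.
    \item \emph{Group IV.} The formula $\fs(\Box p,p)$, together with
          $\Box\Box p\to p$ if $\ax{D}\in\X$.
  \end{itemize}
\end{defi}

\begin{exa}
  Let $\X=\emptyset$. If $\bot\notin\Sigma$ there are no axioms, and if
  $\Sigma=\{\bot\}$ the only axiom is $\ax{g}$. For $\Sigma=\{\bot,\vee\}$ there
  is one axiom for each finite full binary tree. The first is $\ax{g}$, and the
  next is
  \[
    \big((\Box(p\to r_0\vee r_1)\to\neg\Box\neg r_0\vee\neg\Box\neg r_1)\to\Box q\big)
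      \to\Box(p\to q).
  \]
\end{exa}

\begin{prop}[Soundness]\label{prop:sound}
  We have $\Ax_\Sigma(\X)\subseteq\IK\X$.
\end{prop}
\begin{proof}
  For groups I and II, $\IK\X\vdash\Diamond p\to\delta$ for all
  $\delta\in\Delta$. This follows by induction from $\ax{K}_\Diamond$, using
  $\ax{N}$, $\ax{5}$ and $\ax{C}$ in the three respective cases. We obtain
  $\fs(p,\delta)$ from \eqref{eq:fs}, and $\delta(\top)$ from $\ax{D}$. With
  $\ax{5}$ we can derive $\Diamond p\to\Box\Box\Diamond p$, hence
  $\Diamond p\to\Box\Box\delta$, and $\ax{FS}$ gives $\Box(p\to\Box\delta)$.

  For group III, $\fs(\Box p,\Box p)$ follows from $\ax{5}$ and \eqref{eq:fs}.
  The axioms $\ax{N}$, $\ax{C}$ and $\ax{5}$ give $\Diamond\theta\to\theta$, so
  $\Diamond\top\to(\Box\theta\to\theta)$ by $\ax{K}_\Diamond$. Now apply $\ax{D}$
  or \eqref{eq:fs}.

  For group IV, $\fs(\Box p,p)$ follows from $\ax{B}$ and \eqref{eq:fs}. With
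  $\ax{D}$ we have $\Box\Box p\to\Diamond\Box p$, hence $\Box\Box p\to p$.
\end{proof}

\begin{prop}\label{prop:exists}
  Every $\Sigma$-algebra $A$ that validates $\Ax_\Sigma(\X)$ has a virtual
  $\X$-diamond.
\end{prop}
\begin{proof}
  The inequalities $\Box a\leq a$ in \V{T} and $\Box a\leq\Box\Box a$ in \V{4}
  are among the axioms. We verify the remaining conditions in three claims.

\begin{clm}
  Let $\X$ be in group I or II. Let $\Delta(a)$ be the set of values of formulae
  in $\Delta$ under assignments with $p\mapsto a$, and $\nabla a$ the filter it
  generates. Then $\nabla$ is a virtual $\X$-diamond.
\end{clm}
\begin{subproof}
  In \V{K}, \V{T}, \V{4} and \V{5}, the elements $d$ that satisfy the conclusion
  form a filter, so it suffices to consider generators.

  \V{K} An element $d\in\Delta(b)$ has the form $\Box(b\to c)\to d'$, where
  $\Box(a\to c)\to d'$ belongs to $\Delta(a)$. The latter lies below
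  $\Box(a\to b)\to d$, because $\Box(a\to b)\wedge\Box(b\to c)\leq\Box(a\to c)$.

  \V{FS}, \V{N} and \V{D} The axioms say that $\Delta(a)\subseteq N(a)$, so
  Lemma~\ref{lem:N} applies. If $\bot\in\Sigma$, then $\Delta(\bot)$ contains
  $\Box(\bot\to\bot)\to\bot$, which equals $\bot$. If $\ax{D}\in\X$, the axioms
  give $\Delta(\top)\subseteq\{\top\}$.

  \V{C} Let $d\geq\bigwedge_i d_i$ and $d\geq\bigwedge_j d'_j$ for finitely many
  $d_i\in\Delta(a)$ and $d'_j\in\Delta(b)$. If either family is empty then
  $d=\top$. Otherwise $d\geq\bigwedge_{i,j}(d_i\vee d'_j)$ by distributivity, and
  $d_i\vee d'_j$ equals the element $\Box(a\vee b\to a\vee b)\to d_i\vee d'_j$ of
  $\Delta(a\vee b)$.

  \V{T} Here $\ax{5}\notin\X$, and we use induction on $\Delta$. We have
  $a\wedge\Box(a\to\bot)\leq\bot$, and if $a_i\leq d_i$ for $i=0,1$ then
  $a\wedge\Box(a\to a_0\vee a_1)\leq d_0\vee d_1$.

  \V{4} Again $\ax{5}\notin\X$, and we use induction on $\Delta$. An element
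  $d\in\Delta(a)$ can be written as $\Box(a\to b)\to d'$, where $d'\in\nabla c'$
  for some $c'\in\nabla b$. In the base case take $b=c'=d'=\bot$. In the
  inductive step $b=a_0\vee a_1$ and $d'=d_0\vee d_1$, where $d_i\in\nabla c_i$
  and $c_i\in\nabla a_i$, and by \V{C} we can take $c'=c_0\vee c_1$. Now put
  $c=\Box(a\to b)\to c'$. By \V{K} we have $c\in\nabla a$ and
  $(\Box(c\to c')\to d')\in\nabla c$. From $\Box(a\to b)\leq c\to c'$ we get
  \[
    \Box(a\to b)\leq\Box\Box(a\to b)\leq\Box(c\to c').
  \]
  Therefore $\Box(c\to c')\to d'\leq d$, and $d\in\nabla c$.

  \V{5} We have $\Box a=(\Box(\Box a\to\Box a)\to\Box a)\in\Delta(\Box a)$. If
  $d\in\Delta(a)$ then $\Box(a\to\Box d)=\top$ by the axioms, so
  $\Box d=(\Box(a\to\Box d)\to\Box d)\in\Delta(a)$.
\end{subproof}

\begin{clm}
  Let $\X$ be in group III. Let $C$ be the least subset of $A$ that contains all
  $\Box a$ and is closed under $\wedge$, the connectives in $\Sigma$, and the
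  maps $c\mapsto(\Box a\to c)$ for $a\in A$. Then
  \[
    \nabla a=\{d\mid \Box(a\to c)=\top\text{ and }c\leq d\text{ for some }c\in C\}
  \]
  defines a virtual $\X$-diamond.
\end{clm}
\begin{subproof}
  The axiom $\fs(\Box p,\Box p)$ states that
  \begin{equation}\label{eq:e}
    \Box a\to\Box b\leq\Box(\Box a\to b).
  \end{equation}
  In particular $\Box(\Box a\to a)=\top$, and therefore $\Box\Box a=\Box a$. Let
  $M$ be the filter $\{\top\}$ if $\ax{D}\in\X$, and $N(\top)$ otherwise. Write
  $a\sqsubseteq b$ for $a\to b\in M$. This is a preorder containing $\leq$, for
  which meets, joins and the maps $b\mapsto(a\to b)$ are monotone. We show that
  for all $c\in C$ and $b\in A$:
  \[
    \text{(i) } c\leq\Box c;\qquad
    \text{(ii) } \Box c\sqsubseteq c;\qquad
    \text{(iii) } c\to\Box b\leq\Box(c\to b).
  \]
  Items (i) and (ii) are proved by induction on $C$. For (i) the only case that
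  is not immediate is $\Box a\to c\leq\Box a\to\Box c\leq\Box(\Box a\to c)$, which
  uses \eqref{eq:e}. For (ii) the cases of boxes and meets are clear, and that of
  $\bot$ is an axiom. The other two follow from
  \begin{align*}
    \Box(c\vee c')&\leq\Box(\Box c\vee\Box c')
        \sqsubseteq\Box c\vee\Box c'\sqsubseteq c\vee c',\\
    \Box(\Box a\to c)&\leq\Box\Box a\to\Box c=\Box a\to\Box c\sqsubseteq\Box a\to c,
  \end{align*}
  where the first line uses (i) and the axiom for $\theta=\Box r_0\vee\Box r_1$.
  For (iii), put $n=\Box c\to c$, so that $n\in N(\top)$ by (ii). By
  \eqref{eq:e} and (i),
  \[
    (c\to\Box b)\wedge n\leq\Box c\to\Box b\leq\Box(\Box c\to b)\leq\Box(c\to b).
  \]
  Hence $c\to\Box b\leq n\to\Box(c\to b)\leq\Box(c\to b)$.

  The closure properties of $C$ show that $\nabla a$ is a filter and that \V{N}
  and \V{C} hold. For \V{K}, let $c$ witness $d\in\nabla b$ and put
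  $c'=\Box(a\to b)\to c$. Then
  \[
    \big(\Box(a\to b)\to(a\to b)\big)\wedge(b\to c)\leq a\to c',
  \]
  and $\Box$ sends both conjuncts to $\top$. So $c'$ witnesses
  $(\Box(a\to b)\to d)\in\nabla a$.

  Now let $c$ witness $d\in\nabla a$. By (iii) and $\Box(a\to c)=\top$ we have
  $d\to\Box b\leq\Box(c\to b)\leq\Box(a\to b)$, which is \V{FS}. We have
  $c\in\nabla a$ and $d\in\nabla c$, which gives \V{4}. By (i), $c\leq\Box d$, so
  $\Box d\in\nabla a$. Since also $\Box a\in\nabla\Box a$, this proves \V{5}.
  Finally, if $\ax{D}\in\X$ and $a=\top$, then $\Box c=\top$, so $c=d=\top$ by
  (ii). This is \V{D}.
\end{subproof}

\begin{clm}
  Let $\X$ be in group IV. Then $\nabla a=\{d\mid a\leq\Box d\}$ defines a
  virtual $\X$-diamond.
\end{clm}
\begin{subproof}
  Each $\nabla a$ is a filter, and \V{N}, \V{C}, \V{B} and \V{T} are immediate.
  The axiom $\fs(\Box p,p)$ states that $a\to\Box b\leq\Box(\Box a\to b)$. If
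  $b\leq\Box d$, it gives
  \[
    a\leq(a\to b)\to\Box d\leq\Box(\Box(a\to b)\to d),
  \]
  which is \V{K}. If $a\leq\Box d$, it gives
  $d\to\Box b\leq\Box(\Box d\to b)\leq\Box(a\to b)$, which is \V{FS}. For \V{4}
  take $c=\Box d$. For \V{D}, note that $\Box d=\top$ implies
  $\top=\Box\Box d\leq d$.
\end{subproof}

  The three claims cover all fifteen sets $\X$.
\end{proof}

\begin{thm}\label{thm:ax}
  For every $\Sigma$ and $\X$ we have
  \[
    \IK\X\cap\lan_\Sigma=\MI_\Sigma\oplus\Ax_\Sigma(\X).
  \]
  Moreover, a $\Sigma$-algebra validates this logic if and only if it embeds into
  the upsets of an $\X$-frame.
\end{thm}
\begin{proof}
  The inclusion from right to left is Proposition~\ref{prop:sound}. By
  Proposition~\ref{prop:exists} and Theorem~\ref{thm:rep}, every algebra for the
  right-hand side embeds into the upsets of an $\X$-frame. By
  Theorem~\ref{thm:known}, every algebra that so embeds validates the left-hand
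  side. Applying this to the Lindenbaum-Tarski algebra of the right-hand side
  gives the other inclusion.
\end{proof}

\section{Finite axiomatisability}\label{sec:nfa}

  The set $\Ax_\Sigma(\X)$ is infinite precisely when $\X$ is in group I or II,
  $\vee\in\Sigma$, and $\bot\in\Sigma$ or $\ax{5}\in\X$. We now show that in these
  cases infinitely many axioms are needed. We treat two situations in parallel:
  \begin{enumerate}
    \item[(a)] $\Sigma=\{\bot,\vee\}$, $f=\bot$, $\mathbf{L}^-=\IK$ and
          $\mathbf{L}^+=\mathbf{IS4}$;
    \item[(b)] $\vee\in\Sigma$, $f=\Box r$, $\mathbf{L}^-=\IK\ax{5}$ and
          $\mathbf{L}^+=\IK\ax{D5}$.
  \end{enumerate}
  In both, $\mathbf{L}^-\vdash\Diamond f\to f$. For $k\geq2$ define
  \[
    \theta_k=\Box\Big(s\to\bigvee_{l=1}^k(p_l\to f)\Big),\qquad
    \eta_k=\bigvee_{l=1}^k\big(\Box(s\to p_l)\to f\big),
  \]
  and let $\pi_k$ be the following instance of Peirce's law:
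  \[
    \pi_k=((\theta_k\to\eta_k)\to\theta_k)\to\theta_k.
  \]
  Taking $k=0$, $s=\top$ and $f=\bot$ would give Grefe's formula \eqref{eq:grefe}.

\begin{lem}\label{lem:pi}
  We have $\mathbf{L}^-\vdash\pi_k$.
\end{lem}
\begin{proof}
  From $\Diamond s$ and $\theta_k$ we get $\bigvee_l\Diamond(s\wedge(p_l\to f))$,
  by $\ax{K}_\Diamond$ and $\ax{C}$. The $l$th disjunct and $\Box(s\to p_l)$
  together give $\Diamond f$, hence $f$. This proves
  $\Diamond s\to(\theta_k\to\eta_k)$. So the antecedent of $\pi_k$ implies
  $\Diamond s\to\theta_k$. Since $\theta_k$ has the form $\Box(s\to\psi)$, the
  axiom $\ax{FS}$ yields $\Box(s\to(s\to\psi))$, which is equivalent to $\theta_k$.
\end{proof}

\begin{defi}
  The frame $\mathcal{F}_k=(W_0\cup W_1,\leq,R)$ is based on the disjoint sets
  \[
    W_0=\{u_0,u_1,u_2,x_1,\dots,x_k\},\qquad
    W_1=\{v,y_1,\dots,y_k,z_1,\dots,z_k\}.
  \]
  The order is generated by $u_0<u_1<u_2$, by $u_1<x_l$ and $v<y_l$ for all $l$,
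  and by $y_l<z_j$ for $l\neq j$ (see Figure~\ref{fig:frame}). The relation is
  \[
    R=E\cup\{(u_0,v)\}\cup\big(\{u_2\}\times(W_1\setminus\{v\})\big)
       \cup\{(x_l,z_l)\mid 1\leq l\leq k\},
  \]
  where $E$ is the identity on $W_0\cup W_1$ in case (a), and $W_1\times W_1$ in
  case (b). For $i\neq j$, the frame $\mathcal{F}_k^{ij}$ is obtained by adding
  the pairs $(u_1,y_i)$ and $(x_i,z_j)$ to $R$.
\end{defi}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}
    \node (u0) at (0,0) {$u_0$};   \node (u1) at (0,1) {$u_1$};
    \node (u2) at (-1.5,2) {$u_2$};
    \node (x1) at (-.5,2) {$x_1$}; \node (x2) at (.5,2) {$x_2$};
    \node (x3) at (1.5,2) {$x_3$};
    \draw (u0)--(u1) (u1)--(u2) (u1)--(x1) (u1)--(x2) (u1)--(x3);
    \node (v) at (5,0) {$v$};
    \node (y1) at (3.8,1) {$y_1$}; \node (y2) at (5,1) {$y_2$};
    \node (y3) at (6.2,1) {$y_3$};
    \node (z1) at (3.8,2) {$z_1$}; \node (z2) at (5,2) {$z_2$};
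    \node (z3) at (6.2,2) {$z_3$};
    \draw (v)--(y1) (v)--(y2) (v)--(y3) (y1)--(z2) (y1)--(z3)
          (y2)--(z1) (y2)--(z3) (y3)--(z1) (y3)--(z2);
  \end{tikzpicture}
  \caption{The poset underlying $\mathcal{F}_3$.}\label{fig:frame}
\end{figure}

\begin{lem}\label{lem:refute}
  The frame $\mathcal{F}_k$ refutes $\pi_k$.
\end{lem}
\begin{proof}
  Interpret $s$ as $W_1$, each $p_l$ as $\{z_l\}$, and $r$ as $\emptyset$. Then
  $f$ is false everywhere, since in case (b) every world lies below one with an
  $R$-successor. The formula $\bigvee_l(p_l\to f)$ fails at $v$, which is below
  every $z_l$, and holds in the rest of $W_1$. So within $W_0$, the formula
  $\theta_k$ fails at $u_0$ and nowhere else. Next, $x_l\Vdash\Box(s\to p_l)$ for
  each $l$, so $u_1\nVdash\eta_k$. It follows that
  $u_0\nVdash\theta_k\to\eta_k$. Hence $u_0$ satisfies
  $(\theta_k\to\eta_k)\to\theta_k$ but not $\theta_k$.
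\end{proof}

\begin{lem}\label{lem:repair}
  Each $\mathcal{F}_k^{ij}$ validates $\mathbf{L}^+$.
\end{lem}
\begin{proof}
  The pairs in $E$ satisfy (F$_1$) and (F$_2$). For (F$_1$) it remains to
  consider $(u_0,v)$ and $(u_1,y_i)$, since all other pairs start at a maximal
  world. Every world of $W_0$ has a successor in $W_1$, and $v$ is least in
  $W_1$. This takes care of $(u_0,v)$. For $(u_1,y_i)$, note that $u_2$ is
  related to $y_i$, that $x_l$ is related to $z_l\geq y_i$ for $l\neq i$, and
  that $x_i$ is related to $z_j\geq y_i$.

  For (F$_2$), a pair outside $E$ that ends at a non-maximal world starts at
  $u_0$, $u_1$ or $u_2$. Each of these is below $u_2$, which is related to every
  world of $W_1\setminus\{v\}$.

  All pairs outside $E$ lead from $W_0$ to $W_1$. So the relation is reflexive
  and transitive in case (a), and serial and Euclidean in case (b). Now apply
  Theorem~\ref{thm:known}.
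\end{proof}

\begin{lem}\label{lem:few}
  If $\phi\in\mathbf{L}^+\cap\lan_\Sigma$ contains at most $m$ proposition
  letters and $k>2^m$, then $\mathcal{F}_k$ validates $\phi$.
\end{lem}
\begin{proof}
  Fix a valuation, and consider only $\lan_\Sigma$-formulae in the letters of
  $\phi$. As $k>2^m$, there are $i\neq j$ such that $z_i$ and $z_j$ satisfy the
  same letters. Both worlds are maximal, and either each is related only to
  itself or both are related to all of $W_1$. By induction they satisfy the same
  formulae in $\mathcal{F}_k$.

  The clause for $\Box$ depends only on the composite ${\leq}\circ R$. Passing to
  $\mathcal{F}_k^{ij}$ adds just the pair $(x_i,z_j)$ to this composite, because
  $u_0$ and $u_1$ already reach $y_i$ and $z_j$ through $u_2$. Since $x_iRz_i$, a
  second induction shows that every world satisfies the same formulae in
  $\mathcal{F}_k$ as in $\mathcal{F}_k^{ij}$. By Lemma~\ref{lem:repair}, $\phi$ is
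  true everywhere.
\end{proof}

\begin{thm}\label{thm:interval}
  In both cases \textup{(a)} and \textup{(b)}, no $\Sigma$-logic $\Lambda$ with
  $\mathbf{L}^-\cap\lan_\Sigma\subseteq\Lambda\subseteq\mathbf{L}^+$ can be
  axiomatised using finitely many proposition letters.
\end{thm}
\begin{proof}
  Suppose $\Lambda=\MI_\Sigma\oplus\Gamma$, where each member of $\Gamma$ contains
  at most $m$ letters, and choose $k\geq2$ with $k>2^m$. By Lemma~\ref{lem:few}
  the frame $\mathcal{F}_k$ validates $\Gamma$, and hence $\Lambda$. But
  $\pi_k\in\Lambda$ by Lemma~\ref{lem:pi}, contradicting Lemma~\ref{lem:refute}.
\end{proof}

  Together with Theorem~\ref{thm:ax} this gives the classification.

\begin{thm}\label{thm:dichotomy}
  The fragment $\IK\X\cap\lan_\Sigma$ is finitely axiomatisable, except in the
  following ten cases:
  \begin{enumerate}
    \item $\Sigma=\{\bot,\vee\}$ and $\X$ is $\emptyset$, $\ax{D}$, $\ax{T}$,
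          $\ax{4}$, $\ax{D4}$ or $\ax{T4}$;
    \item $\vee\in\Sigma$ and $\X$ is $\ax{5}$ or $\ax{D5}$.
  \end{enumerate}
  In these cases it has no axiomatisation in finitely many proposition letters.
\end{thm}

  We can now answer \cite[Open question VII.4]{GSC25}. Let $\mathbf{L}$ be the
  logic defined like $\IK$ but without the axiom $\ax{C}$.

\begin{cor}\label{cor:question}
  The diamond-free fragment of $\mathbf{L}$ is $\iK\oplus\ax{g}$. It is strictly
  smaller than that of $\IK$, although the two contain the same disjunction-free
  formulae.
\end{cor}
\begin{proof}
  The axioms $\ax{K}_\Diamond$ and $\ax{N}$ give $\Diamond p\to\neg\Box\neg p$, so
  $\ax{FS}$ gives $\ax{g}$. Conversely, replacing $\Diamond$ with $\neg\Box\neg$
  turns $\ax{K}_\Diamond$ and $\ax{N}$ into theorems of $\iK$, and $\ax{FS}$ into
  $\ax{g}$. This proves the first statement. Since $\ax{g}$ has two letters,
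  the frame $\mathcal{F}_5$ of case (a) validates $\iK\oplus\ax{g}$, while it
  refutes the theorem $\pi_5$ of $\IK$. The last statement is
  Theorem~\ref{thm:ax} for $\Sigma=\{\bot\}$ and $\X=\emptyset$.
\end{proof}

\section{A finite calculus with one additional rule}\label{sec:rule}

  In this section $\Sigma=\{\bot,\vee\}$. We show that one rule can replace all
  axioms in $\Ax_\Sigma(\emptyset)$ other than $\ax{g}$. Abbreviate
  \[
    J(\phi,\delta;\chi,\psi):=\fs(\chi\to\phi,\ \Box\chi\to\delta;\ \psi).
  \]
  By $\ax{K}_\Diamond$ and \eqref{eq:fs},
  \begin{equation}\label{eq:J}
    \IK\vdash(\Diamond\phi\to\delta)\to J(\phi,\delta;\chi,\psi).
  \end{equation}
  We will use the formulae $J(\phi,\delta;\chi,\psi)$ as a diamond-free
  substitute for $\Diamond\phi\to\delta$, and the rule will mimic $\ax{C}$. It
  would be natural to take fresh letters for $\chi$ and $\psi$ in its premises,
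  but a schematic rule cannot demand freshness. Instead we build these formulae
  from the conclusion.

\begin{defi}
  The \emph{join rule} is the schema
  \[
    \frac{J(\phi_0,\delta;\Box\xi,\Box\xi\vee\neg\Box\xi)\qquad
          J(\phi_1,\delta;\Box\xi,\Box\xi\vee\neg\Box\xi)}{\xi},
  \]
  where $\xi$ abbreviates $J(\phi_0\vee\phi_1,\delta;\chi,\psi)$, and
  $\phi_0,\phi_1,\delta,\chi,\psi$ are arbitrary formulae.
\end{defi}

  To prove the rule admissible we need two lemmas. The first is a version of the
  familiar admissibility of L\"ob's rule in $\mathbf{K}$.

\begin{lem}\label{lem:loeb}
  If $\IK\vdash\Box\Box\xi\to\xi$, then $\IK\vdash\xi$.
\end{lem}
\begin{proof}
  Let $n$ be the modal depth of $\xi$, and take an $\IK$-model based on $W$. On
  $W\times\{0,\dots,n\}$ let $(x,i)\leq(y,i)$ if $x\leq y$, let $(x,i)R(y,i+1)$ if
  $xRy$ and $i<n$, and copy the valuation to each level. This is an $\IK$-model,
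  and $(x,i)$ and $x$ satisfy the same formulae of modal depth at most $n-i$. By
  downward induction on $i$, every world $(x,i)$ satisfies $\Box\Box\xi$ and
  hence $\xi$. Taking $i=0$ shows that $\xi$ is true throughout the original
  model. Now apply Theorem~\ref{thm:known}.
\end{proof}

\begin{lem}\label{lem:marker}
  Suppose that $\IK\nvdash\xi$ and
  $\IK\vdash J(\phi,\delta;\Box\xi,\Box\xi\vee\neg\Box\xi)$. Then
  $\IK\vdash\Box\Box\xi\to(\Diamond\phi\to\delta)$.
\end{lem}
\begin{proof}
  Suppose not. By Theorem~\ref{thm:known}, and taking a disjoint union, there is
  an $\IK$-model with worlds $x,y,z$ such that
  \[
    xRy,\qquad x\Vdash\Box\Box\xi,\qquad x\nVdash\delta,\qquad
    y\Vdash\phi,\qquad z\nVdash\xi.
  \]
  Add four worlds $u,u',v,v'$ at which all letters are false. The worlds $u'$ and
  $v'$ are maximal. Strictly above $u$ we place $u'$ and all worlds $\geq x$, and
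  strictly above $v$ we place $v'$ and all worlds $\geq y$. Extend $R$ by
  \[
    uRv,\qquad u'Rv',\qquad v'Rz' \text{ for all } z'\geq z.
  \]
  The result is an $\IK$-model. For the pair $(u,v)$, conditions (F$_1$) and
  (F$_2$) follow from $u'Rv'$ and from the same conditions for $(x,y)$. The other
  new pairs start at maximal worlds whose sets of successors are up-closed. No
  old world lies below, or is related to, a new one. So the old pairs still
  satisfy both conditions, and truth at old worlds is unchanged.

  Put $\alpha=\Box\xi$ and $\beta=\alpha\vee\neg\alpha$. Then $\alpha$ holds at
  $y$, and fails at $v'$ and hence at $v$. It follows that
  $v\Vdash\alpha\to\phi$ and $v\nVdash\beta$. Therefore
  \[
    u\nVdash\Box((\alpha\to\phi)\to\beta).
  \]
  On the other hand, every world strictly above $u$ satisfies $\Box\beta$: the
  worlds $\geq x$ satisfy $\Box\alpha$, and the only successor $v'$ of $u'$
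  satisfies $\neg\alpha$. The world $u$ itself does not satisfy
  $\Box\alpha\to\delta$, as witnessed by $x$. Therefore
  \[
    u\Vdash(\Box\alpha\to\delta)\to\Box\beta.
  \]
  So $u$ refutes $J(\phi,\delta;\alpha,\beta)$, a contradiction.
\end{proof}

\begin{thm}\label{thm:rule}
  The diamond-free fragment of $\IK$ is the least $\{\bot,\vee\}$-logic that
  contains $\ax{g}$ and is closed under the join rule.
\end{thm}
\begin{proof}
  Call this logic $\Lambda$. To show $\Lambda\subseteq\IK$, suppose that the
  premises of an instance of the join rule are in $\IK$ and that its conclusion
  $\xi$ is not. By Lemma~\ref{lem:marker} and $\ax{C}$,
  \[
    \IK\vdash\Box\Box\xi\to(\Diamond(\phi_0\vee\phi_1)\to\delta).
  \]
  Then \eqref{eq:J} gives $\IK\vdash\Box\Box\xi\to\xi$, and Lemma~\ref{lem:loeb}
  gives $\IK\vdash\xi$, a contradiction.

  For the converse, by Theorems~\ref{thm:known} and~\ref{thm:rep} it suffices to
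  find a virtual diamond on the Lindenbaum-Tarski algebra $A$ of $\Lambda$. Put
  \[
    \nabla a=\{d\mid(\Box c\to d)\in N(c\to a)\text{ for all }c\in A\}.
  \]
  In other words, $d\in\nabla a$ iff $J(a,d;c,b)=\top$ for all $b,c\in A$. By
  Lemma~\ref{lem:N} this is a filter, and taking $c=\top$ gives \V{FS}. The axiom
  $\ax{g}$ gives $\neg\Box\neg\neg c\in N(\neg c)$. As
  $\neg\Box\neg\neg c\leq\neg\Box c$, this proves \V{N}.

  For \V{K}, let $d\in\nabla b$ and $a,c\in A$, and put $c'=c\wedge(a\to b)$. Then
  $c\to a\leq c'\to b$, so by Lemma~\ref{lem:N}
  \[
    \big(\Box c\to(\Box(a\to b)\to d)\big)=(\Box c'\to d)\in N(c'\to b)\subseteq N(c\to a).
  \]
  Finally, let $d\in\nabla a_0\cap\nabla a_1$, and let $\delta,\phi_0,\phi_1$
  represent $d,a_0,a_1$. For all $\chi$ and $\psi$, both premises of the join rule
  are then in $\Lambda$. Hence so is $J(\phi_0\vee\phi_1,\delta;\chi,\psi)$, and
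  $d\in\nabla(a_0\vee a_1)$. This proves \V{C}.
\end{proof}

\section{Conclusion}

  We have axiomatised the four diamond-free fragments containing $\top$,
  $\wedge$, $\to$ and $\Box$ for every logic of the intuitionistic modal cube, and
  determined which are finitely axiomatisable. Two questions are left open.

\subsection*{Rules for the other logics}
  We have not decided whether the nine other fragments listed in
  Theorem~\ref{thm:dichotomy} have finite calculi with additional schematic
  rules. The proof of Theorem~\ref{thm:rule} relies on Lemma~\ref{lem:loeb}, which
  fails for $\mathbf{IS4}$, for example.

\subsection*{Beyond the cube}
  Theorem~\ref{thm:interval} covers all logics between $\IK$ and $\mathbf{IS4}$,
  and all logics between $\IK\ax{5}$ and $\IK\ax{D5}$. It would be interesting to
  have a criterion for finite axiomatisability of the diamond-free fragment that
  applies to arbitrary Horn conditions on the modal relation.

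\begin{thebibliography}{GSC26}

\bibitem[Bul66]{Bul66}
R.~A. Bull.
MIPC as the formalisation of an intuitionist concept of modality.
\emph{Journal of Symbolic Logic}, 31:609--616, 1966.

\bibitem[Cel01]{Cel01}
S.~Celani.
Quasi-modal algebras.
\emph{Mathematica Bohemica}, 126:721--736, 2001.

\bibitem[DM23]{DM23}
A.~Das and S.~Marin.
On intuitionistic diamonds (and lack thereof).
In \emph{Proc.\ TABLEAUX 2023}. Springer, 2023.

\bibitem[Fis84]{Fis84}
G.~Fischer Servi.
Axiomatizations for some intuitionistic modal logics.
\emph{Rendiconti del Seminario Matematico, Universit\`a e Politecnico di Torino},
42:179--194, 1984.

\bibitem[GP22]{GP22}
J.~de Groot and D.~Pattinson.
Modal meet-implication logic.
\emph{Logical Methods in Computer Science}, 18(3:1), 2022. arXiv:2012.13858.

\bibitem[Gre99]{Gre99}
C.~Grefe.
\emph{Fischer Servi's intuitionistic modal logic and its extensions}.
PhD thesis, Freie Universit\"at Berlin, 1999.

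\bibitem[GSC25]{GSC25}
J.~de Groot, I.~Shillito and R.~Clouston.
Semantical analysis of intuitionistic modal logics between CK and IK.
In \emph{Proc.\ LICS 2025}. arXiv:2408.00262.

\bibitem[GSC26]{GSC26}
J.~de Groot, I.~Shillito and R.~Clouston.
Duality for constructive modal logics: from Sahlqvist to Goldblatt-Thomason.
arXiv:2601.03762, 2026.

\bibitem[MSS79]{MSS79}
L.~L. Maksimova, D.~P. Skvortsov and V.~B. Shehtman.
The impossibility of a finite axiomatization of Medvedev's logic of finitary problems.
\emph{Soviet Mathematics Doklady}, 20:394--398, 1979.

\bibitem[Ono77]{Ono77}
H.~Ono.
On some intuitionistic modal logics.
\emph{Publications of the Research Institute for Mathematical Sciences},
13:687--722, 1977.

\bibitem[Pac24]{Pac24}
L.~Pacheco.
Collapsing constructive and intuitionistic modal logics.
arXiv:2408.16428, 2024.

\bibitem[PS86]{PS86}
G.~Plotkin and C.~Stirling.
A framework for intuitionistic modal logics.
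In \emph{Proc.\ TARK 1986}, pages 399--406, 1986.

\bibitem[Sat26]{Sat26}
Y.~Sato.
Intuitionistic and constructive modal logics for classical modal logicians.
arXiv:2608.29708, 2026.

\bibitem[Sim94]{Sim94}
A.~K. Simpson.
\emph{The proof theory and semantics of intuitionistic modal logic}.
PhD thesis, University of Edinburgh, 1994.

\end{thebibliography}

\end{document}
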